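\documentclass[11pt]{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Elementary proofs for bounded composition operators]{Bounded composition operators on quasi-Banach spaces: elementary proofs of stability and affineness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33, Secondary 30D15, 37C05}
\keywords{Composition operators, Quasi-Banach spaces, Entire functions, Periodic points, Maximum principle}

\begin{abstract}
We give short proofs of Ishikawa's theorems on bounded composition operators on quasi-Banach spaces of smooth or entire functions.
The stability of periodic points is read off from a single directional derivative.
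The affineness of the symbol on any space of entire functions of one variable containing a nonconstant function, previously deduced from holomorphic dynamics, is obtained from the mean value inequality, the maximum principle and Cauchy's estimates.
The same method treats polynomial automorphisms of $\CC^2$, where it shows that the condition on jets can be replaced by the existence of one nonconstant function in the space.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the restrictions that the boundedness of a composition operator places on its symbol.
Ishikawa \cite{Ish21} proved that, under a nondegeneracy condition, the symbol has no expanding direction at a periodic point.
Combining this with holomorphic dynamics, he showed that the symbol is affine whenever the space consists of entire functions on $\CC$, not all constant, and he obtained a related result on $\CC^2$.
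We reprove all three theorems at full strength.
The first needs only Taylor's formula and linear algebra.
The other two turn out to need neither the first theorem nor any dynamics.

Let us fix the setting and state the results, numbered as in \cite{Ish21}.
Let $X$ be a smooth manifold of dimension $d$, and let $V$ be a quasi-Banach space continuously included in the space $\mathcal{E}(X)$ of smooth functions.
For a smooth map $f\colon X\to X$, we say that the \emph{composition operator} $C_fh:=h\circ f$ is \emph{bounded on $V$} if it maps $V$ into $V$ and $\|C_f\|:=\sup_{\|h\|_V\le1}\|h\circ f\|_V$ is finite.
For $p\in X$, let $\mathcal{D}_n(X)_p$ be the complex span of the functionals $h\mapsto\partial^\beta h(p)$, $|\beta|\le n$, on germs of smooth functions at $p$.
This space does not depend on the chart.

\begin{theorem}\label{thm:stability}
Let $C_f$ be bounded on $V$, and let $f^r(p)=p$ for some $r\ge1$.
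Suppose that the following holds for infinitely many $n\ge1$:
\begin{itemize}
\item[$(*)$] if $\ell\in\mathcal{D}_n(X)_p$ agrees on $V$ with an element of $\mathcal{D}_{n-1}(X)_p$, then the functional $h\mapsto\ell(h\circ f^r)$ belongs to $\mathcal{D}_{n-1}(X)_p$.
\end{itemize}
Then $|\alpha|\le1$ for every eigenvalue $\alpha$ of ${\rm d}f^r_p$.
\end{theorem}

Condition $(*)$ is the hypothesis ${\rm Ker}(\kappa^n_p)\subset{\rm Ker}({\rm gr}^n_{f^r_*})$ of \cite{Ish21}, written out on representatives.
Indeed, by the definitions of these two maps on $\mathcal{D}_n(X)_p/\mathcal{D}_{n-1}(X)_p$, the premise of $(*)$ says that $\kappa^n_p$ kills the class of $\ell$, and the conclusion says that ${\rm gr}^n_{f^r_*}$ does.

The proof in \cite{Ish21} derives a higher-order chain rule, identifies the action of $f^r$ on a graded space of distributions, and estimates norms on subquotients of $V'$.
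The shortest treatment we know is in Ishikawa's later paper on weighted operators in the holomorphic setting \cite[Section 2]{Ish26}.
It works with quotients of the spaces of functions vanishing to high order at $p$, and it relates its hypothesis to $(*)$ in a separate appendix.
We keep Ishikawa's idea of comparing $|\alpha|^n$ with a fixed norm, as well as his use of functions vanishing to high order.
Our simplification here is one of technique: a single scalar identity both brings in $(*)$ and gives the estimate, so that no graded operator, quotient norm or reformulation of the hypothesis is needed.

For the affineness theorem the method itself changes.
We write $\mathcal{A}(\CC^d)$ for the space of entire functions.

\begin{theorem}\label{thm:one}
Let $V$ be a quasi-Banach space continuously included in $\mathcal{A}(\CC)$ and containing a nonconstant function.
If $f$ is entire and $C_f$ is bounded on $V$, then $f(z)=az+b$ with $a,b\in\CC$.
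If moreover $\dim V=\infty$, then $|a|\le1$.
\end{theorem}

Both \cite{Ish21} and \cite[Section 3]{Ish26} deduce the infinite-dimensional case from stability and from the existence of a repelling periodic point for every non-affine entire function.
For transcendental functions the latter is a theorem of Baker \cite{Bak68}, and even its short proofs, such as \cite{Bar99}, rely on normal families and Picard-type theorems.
The finite-dimensional case takes a further argument with Julia sets in \cite{Ish21}.
We treat all $V$ at once by considering
\begin{equation}\label{eq:m}
m(R):=\sup\{|h(z)| : \|h\|_V\le1,\ |z|\le R\}.
\end{equation}
If $f'$ is large at one point, the image of a large disc of radius $R$ surrounds the disc of radius $\lambda R$, with $\lambda$ large.
The maximum principle then gives $m(\lambda R)\le\|C_f\|\,m(R)$, and such slow growth forces every function in $V$ to be constant.
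Hence $f'$ is bounded.

The covering property used here is classical.
It goes back to Landau and Bohr \cite{Boh23}, and P\'olya \cite{Pol26} combined it with the maximum principle to bound composite functions from below; see also \cite{Clu70}.
We prove the form we need in a few lines (Lemma \ref{lem:circle}).
P\'olya's results were applied to composition operators on Paley--Wiener spaces by Chac\'on, Chac\'on and Gim\'enez \cite{CCG07}, and on de Branges spaces by Mukherjee, Jafari and McInroy \cite{MJM10}.
These are the closest precedents for our argument.
They compare the orders of individual functions and so require finite order, as pointed out in \cite[Section 4.5]{IIS19}.
What we add is that comparing the whole unit ball with itself makes any assumption on growth unnecessary.

In two variables, let $\mathcal{G}_2(V)$ be the set of $A\in{\rm GL}_2(\CC)$ such that $C_{A(\cdot)+b}$ is bounded on $V$ for some $b\in\CC^2$.

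\begin{theorem}\label{thm:two}
Let $V$ be a quasi-Banach space continuously included in $\mathcal{A}(\CC^2)$ and containing a nonconstant function.
Suppose that $\mathcal{G}_2(V)$ spans ${\rm M}_2(\CC)$.
If $f$ is a polynomial automorphism of $\CC^2$ and $C_f$ is bounded on $V$, then $f$ is affine.
\end{theorem}

This is stronger than \cite[Theorem 1.3]{Ish21}, which assumes that the holomorphic analogue of $\kappa^n_p$ is injective for all but finitely many $p$ and infinitely many $n$.
Injectivity for one $p$ and one $n\ge1$ already gives a function in $V$ with a nonzero derivative of order $n$.
The proof in \cite{Ish21} uses the structure theory of Friedland and Milnor \cite{FM89}, a case analysis of reduced words, and the saddle points of Bedford and Smillie \cite{BS92}.
We use instead the maximum principle on the level curves of one polynomial.
The idea of playing two maps with different directions at infinity against each other has an arithmetic counterpart in Silverman's height bound for jointly regular maps \cite{Sil06}.

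The paper is arranged as follows.
Section \ref{sec:stability} proves Theorem \ref{thm:stability}.
Section \ref{sec:growth} records a Liouville-type lemma for the function $m$.
Section \ref{sec:affine}, which is independent of Section \ref{sec:stability}, proves Theorems \ref{thm:one} and \ref{thm:two}.

\section*{Basic notation}
Functions are complex-valued, and $f^r$ is the $r$-th iterate of $f$.
The spaces $\mathcal{E}(X)$ and $\mathcal{A}(\CC^d)$ carry the topology of locally uniform convergence of all derivatives.
We write $|z|$ for the Euclidean norm and put $B_R:=\{z\in\CC^d:|z|\le R\}$.
The \emph{leading part} of a polynomial or polynomial map is its homogeneous part of highest degree.
A \emph{polynomial automorphism} is a polynomial map with a polynomial inverse.

\section{Bounded composition operators and the stability of periodic points}\label{sec:stability}
The proof follows the $n$-th derivative in the direction of an eigenvector.

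\begin{proof}[Proof of Theorem \ref{thm:stability}]
Put $g:=f^r$, take a chart with $p=0$, and let $A:={\rm d}g_0$.
We may assume $\alpha\ne0$.
Choose $v\in\CC^d\setminus\{0\}$ with $Av=\alpha v$, fix $n$ satisfying $(*)$, and set
\[
\ell(h):=\frac1{n!}\,(v_1\partial_{x_1}+\dots+v_d\partial_{x_d})^nh\,(0).
\]
Let $N$ be the space of germs whose derivatives of order less than $n$ vanish at $0$.
If $h\in N$, then $h(x)=P(x)+o(|x|^n)$ with $P$ a homogeneous polynomial of degree $n$ or zero, and $\ell(h)=P(v)$.
In particular, $\ell\ne0$ on $N$.
Since $h(g(x))=P(Ax)+o(|x|^n)$, we have
\begin{equation}\label{eq:eigen}
h\circ g\in N\quad\text{and}\quad\ell(h\circ g)=\alpha^n\ell(h)\qquad(h\in N).
\end{equation}

By \eqref{eq:eigen}, the functional $h\mapsto\ell(h\circ g)$ is nonzero on $N$, so it is not in $\mathcal{D}_{n-1}(X)_p$.
By $(*)$, the restriction $\ell|_V$ is not a linear combination of the finitely many derivatives of order less than $n$ at $0$.
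It is therefore nonzero on their common kernel in $V$; that is, some $h\in V$ has its germ in $N$ and satisfies $\ell(h)=1$.
As $\ell$ is continuous on $V$, iterating \eqref{eq:eigen} gives
\[
|\alpha|^{nk}=|\ell(h\circ g^k)|\le\|\ell\|_{V'}\,\|C_f\|^{rk}\,\|h\|_V\qquad(k\ge1).
\]
Hence $|\alpha|^n\le\|C_f\|^r$.
This holds for infinitely many $n$, so $|\alpha|\le1$.
\end{proof}

With holomorphic germs and $\partial_{z_j}$ in place of smooth germs and $\partial_{x_j}$, the same words prove the version for complex manifolds \cite[Theorem 2.4]{Ish21}.

\section{Growth in function spaces continuously included in the space of entire functions}\label{sec:growth}
Let $V$ be a quasi-Banach space continuously included in $\mathcal{A}(\CC^d)$, and define $m$ by \eqref{eq:m}.
The continuity of the inclusion makes $m(R)$ finite for every $R$.
If $C_f$ is bounded on $V$, the definition of $m$ applied to $h\circ f$ gives
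\begin{equation}\label{eq:basic}
|h|\le\|C_f\|\,m(R)\quad\text{on }f(B_R),\qquad\text{whenever }\|h\|_V\le1.
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $\lambda>1$ and $M>0$, and suppose that $m(\lambda R)\le M\,m(R)$ for all large $R$.
Then $V$ is finite-dimensional.
If $\lambda>M$, then $V$ contains only constants.
\end{lemma}
\begin{proof}
Fix a large $R$, so that $m(\lambda^kR)\le M^km(R)$ for all $k\ge0$.
Let $h_n$ be the homogeneous part of degree $n$ of $h\in V$.
For $|u|=1$, Cauchy's estimate for $\zeta\mapsto h(\zeta u)$ gives
\[
|h_n(u)|\le\frac{M^k\,m(R)\,\|h\|_V}{(\lambda^kR)^n}.
\]
Letting $k\to\infty$, we get $h_n=0$ whenever $\lambda^n>M$.
Both claims follow.
\end{proof}

\section{Bounded composition operators on the complex line and plane}\label{sec:affine}
In both dimensions we use the maximum principle to carry the bound \eqref{eq:basic} over to a ball $B_{\lambda R}$, and then apply Lemma \ref{lem:liouville}.

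\subsection{One-dimensional case}
We begin with the classical covering property, with a constant that is not optimal.
The step of replacing an omitted value by its modulus is the radial projection familiar from potential theory.

\begin{lemma}\label{lem:circle}
Let $g$ be entire with $g(0)=0$ and $g'(0)\ne0$.
Then $g(B_1)$ contains a circle with center $0$ and radius at least $|g'(0)|/6$.
\end{lemma}
\begin{proof}
Normalize $|g'(0)|=6$, and let $\sigma$ be the uniform probability measure on the unit circle.
If the claim fails, then for each $t\in(0,1]$ there is $w\notin g(B_1)$ with $|w|=1/t$.
The function $\log|1-g/w|$ is harmonic near $B_1$ and vanishes at $0$, so
\begin{equation}\label{eq:mean}
\int\log\bigl|1-t|g|\bigr|\,{\rm d}\sigma\le\int\log|1-g/w|\,{\rm d}\sigma=0.
\end{equation}
For every $x>0$ we have
\[
\int_0^1\log|1-tx|\,{\rm d}t
=\log x+\int_0^1\log\Bigl|t-\frac1x\Bigr|\,{\rm d}t
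\ge\log x+\int_{-1/2}^{1/2}\log|t|\,{\rm d}t=\log\frac{x}{2e}.
\]
Integrate the left side of \eqref{eq:mean} over $t$; Fubini's theorem applies because the integrand is bounded above.
We obtain $\int\log|g|\,{\rm d}\sigma\le\log(2e)<\log6$.
But the mean value inequality for $\log|g(z)/z|$ gives $\int\log|g|\,{\rm d}\sigma\ge\log6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Put $M:=\max\{1,\|C_f\|\}$.
Suppose that $|f'(p)|>6M$ for some $p$, and choose $\lambda$ with $M<\lambda<|f'(p)|/6$.
For $R>|p|$, Lemma \ref{lem:circle} applied to $f(p+(R-|p|)z)-f(p)$ shows that $f(B_R)$ contains a circle with center $f(p)$ and radius at least $(R-|p|)|f'(p)|/6$.
When $R$ is large, this circle encloses $B_{\lambda R}$.
By \eqref{eq:basic} and the maximum principle,
\[
m(\lambda R)\le M\,m(R).
\]
Lemma \ref{lem:liouville} now says that $V$ contains only constants, contrary to assumption.
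Hence $|f'|\le6M$ on $\CC$, and $f(z)=az+b$ by Liouville's theorem.

If $|a|>1$, choose $\lambda$ with $1<\lambda<|a|$.
For large $R$ we have $B_{\lambda R}\subset f(B_R)$, so again $m(\lambda R)\le M\,m(R)$, and $V$ is finite-dimensional by Lemma \ref{lem:liouville}.
\end{proof}

\subsection{Two-dimensional case}
Here we use the images of $B_R$ under two maps, together with the maximum principle on an algebraic curve in the following form:
\begin{quote}
If $P$ is a nonconstant polynomial on $\CC^2$, $h$ is entire and $|z_0|<\rho$, then there is a point $z$ with $|z|=\rho$, $P(z)=P(z_0)$ and $|h(z)|\ge|h(z_0)|$.
\end{quote}
This is the usual maximum principle on the normalization of the curve $\{P=P(z_0)\}$, a Riemann surface without compact components that maps properly onto the curve; see \cite[\S6]{Chi89}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that $f$ has degree $n\ge2$ and leading part $F$.
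After a linear change of coordinates, which preserves the hypotheses, we may assume $v_1:=F(1,0)\ne0$.
Since $\mathcal{G}_2(V)$ spans ${\rm M}_2(\CC)$, there is $A\in\mathcal{G}_2(V)$ with $v_2:=Av_1\notin\CC v_1$.
Choose $b$ such that $C_{A(\cdot)+b}$ is bounded, and put $f_1:=f$ and $f_2:=Af+b$.
Then $C_{f_2}=C_fC_{A(\cdot)+b}$ is bounded, and for $j=1,2$,
\begin{equation}\label{eq:strip}
f_j(x,y)=x^nv_j+O(|x|^{n-1})\quad\text{as }x\to\infty,\text{ uniformly for bounded }y.
\end{equation}

Let $Q_j$ be the second component of $f_j^{-1}$.
As $Q_2(z)=Q_1(A^{-1}(z-b))$, the two polynomials have the same degree $k\ge1$.
The zero set of $Q_j$ is $f_j(\CC\times\{0\})$, so by \eqref{eq:strip} and Lemma \ref{lem:leading} below, the leading part of $Q_j$ has no zeros outside $\CC v_j$.
The two leading parts thus have no common zero on the unit sphere, and there is $c>0$ such that
\begin{equation}\label{eq:lower}
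\max\{|Q_1(z)|,|Q_2(z)|\}\ge c|z|^k\quad\text{for all large }|z|.
\end{equation}

Set $M:=\max\{1,\|C_{f_1}\|,\|C_{f_2}\|\}$, $\lambda:=2M$ and $\delta:=\frac12\min\{|v_1|,|v_2|\}$.
Let $z_0\in B_{\lambda R}$ and $\|h\|_V\le1$, where $R$ is large; how large will not depend on $z_0$ or $h$.
The maximum principle for $P:=Q_1Q_2$ gives a point $z$ with
\[
|z|=\delta R^2,\qquad P(z)=P(z_0),\qquad|h(z)|\ge|h(z_0)|.
\]
Since $P$ has degree $2k$, we have $|P(z_0)|=O(R^{2k})$, and \eqref{eq:lower} yields
\[
\min\{|Q_1(z)|,|Q_2(z)|\}\le\frac{|P(z_0)|}{c\,\delta^kR^{2k}}\le K
\]
with $K$ independent of $R$, $z_0$ and $h$.
In other words, $z=f_j(w)$ for some $j$ and some $w=(x,y)$ with $|y|\le K$.
If $|w|>R$, then \eqref{eq:strip} would give $|z|>\delta|w|^n>\delta R^2$.
Hence $w\in B_R$, and \eqref{eq:basic} shows that $|h(z_0)|\le|h(z)|\le M\,m(R)$.

We have proved that $m(\lambda R)\le M\,m(R)$ for all large $R$.
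By Lemma \ref{lem:liouville}, $V$ contains only constants, which is a contradiction.
\end{proof}

It remains to check the standard fact about leading parts used above.

\begin{lemma}\label{lem:leading}
Let $Q$ be a polynomial of degree $k\ge1$ on $\CC^2$ whose zero set is the image of a polynomial curve $\gamma(x)=x^nv+O(|x|^{n-1})$ with $v\ne0$.
Then the leading part $Q_*$ of $Q$ has no zeros outside $\CC v$.
\end{lemma}
\begin{proof}
Let $Q_*(u)=0$ with $u\ne0$.
The polynomials $s^{-k}Q(s\,\cdot)$, $s=1,2,\dots$, converge to $Q_*$ locally uniformly.
By Hurwitz's theorem on a complex line through $u$ on which $Q_*\not\equiv0$, there are points $u_s\to u$ with $Q(su_s)=0$ for large $s$.
Write $su_s=\gamma(x_s)$.
Then $x_s\to\infty$, so the lines $\CC u_s=\CC\gamma(x_s)$ converge to $\CC v$.
Hence $u\in\CC v$.
\end{proof}

\begin{remark}
It is suggested in \cite[Section 4.2]{Ish21} that the two-dimensional theorem should extend to all holomorphic maps.
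Under the hypotheses stated there, it does not.
The automorphism $\varphi(x,y):=(xe^{xy},ye^{-xy})$ commutes with the unitary maps $S(x,y):=(ix,-iy)$ and $T(x,y):=(y,-x)$.
Let $H$ be the Fock space of entire functions that are square integrable against $e^{-|z|^2}$, and let $V:=\{h\circ\varphi:h\in H\}$ with $\|h\circ\varphi\|_V:=\|h\|_H$.
Since $H$ contains the polynomials, $V$ realizes every finite holomorphic jet at every point.
Moreover, $\mathcal{G}_2(V)$ contains $I$, $S$, $T$ and $ST$, which span ${\rm M}_2(\CC)$.
However, $h\mapsto h(\cdot/2)$ is bounded on $H$, so the non-affine map
\[
f(x,y):=\varphi^{-1}\bigl(\tfrac12\varphi(x,y)\bigr)=\tfrac12\bigl(xe^{3xy/4},\,ye^{-3xy/4}\bigr)
\]
induces a bounded composition operator on $V$.
For a positive result under the stronger assumption of invariance under all maps $aU$ with $0<a<1$ and $U\in{\rm SU}(d)$, see \cite[Theorem 1.4]{Ish26}.
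\end{remark}

\end{document}
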